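\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcounter{num}[section]
\newcommand{\npa}{\medskip\stepcounter{num}\noindent{\bf \arabic{section}.\arabic{num}}\;\;}
\newcommand{\pr}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\codim}{codim}
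\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Homomorphisms of Lie superalgebras\\ of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grabowski, Kotov and Poncin proved that, with two low-dimensional exceptions, isomorphisms between the Lie superalgebras of vector fields of smooth supermanifolds come from diffeomorphisms. We remove the hypothesis of bijectivity. Let $\dim\cM=s|r$ with $s\ge1$, and let $\cN$ be connected, of dimension $p|q$. A nonzero homomorphism $\cX(\cM)\to\cX(\cN)$ is automatically continuous and can exist only if $p\ge s$ and $q\ge r$. If $p|q=s|r\neq1|1$, it is the pull-back by a local diffeomorphism. For $r\ge1$ we find the exact range of dimensions in which every nonzero homomorphism is given by a submersion, a flat connection and a divergence term. In all dimensions we obtain a local normal form on a dense open set.
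\end{abstract}

\section{Introduction}

The {\it reconstruction of a space from its infinitesimal symmetries} starts with the theorem of Shanks and Pursell \cite{SP}: a smooth manifold is determined by its Lie algebra of compactly supported vector fields. Amemiya \cite{Am} and Grabowski \cite{Gr} developed algebraic methods which cover all vector fields and other categories of manifolds. The superversion is due to Grabowski, Kotov and Poncin \cite{GKP1}. They showed that every isomorphism $\cX(\cM)\to\cX(\cN)$ of Lie superalgebras of vector fields is induced by a diffeomorphism, except in dimensions $1|1$ and $0|2$, where they described the additional isomorphisms. In \cite{GKP2} they treated first-order differential operators. These arguments transport an intrinsically defined ideal from one algebra to the other, and so depend on invertibility.\medskip

{\it Arbitrary homomorphisms} have been studied for ordinary manifolds. Masuda proved that they are continuous \cite{Ma1} and investigated their local form \cite{Ma2}. For diffeomorphism groups, Hurtado \cite{Hu} established the dimension inequality asked for by Ghys, and Chen and Mann \cite{CM} showed that orbits are built from natural bundles over configuration spaces. In the super setting, the closest result known to us is formal: Cantarini and Kac \cite{CK} classified the maximal open subalgebras of the complex Lie superalgebra of formal vector fields. In contrast with the even case, they are not all stabilizers of points.\medskip

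Here we study all homomorphisms $\psi\colon\cX(\cM)\to\cX(\cN)$, where $\dim\cM=s|r$, $s\ge1$, and $\cN$ is connected, of dimension $p|q$. We assume neither injectivity, nor surjectivity, nor continuity. We prove that $\psi\ne0$ forces $p\ge s$ and $q\ge r$. If $p|q=s|r\ne1|1$, then $\psi$ is the pull-back by a unique local diffeomorphism $\cN\to\cM$. More generally, for $r\ge1$, we classify the homomorphisms explicitly whenever $p|q$ dominates none of
$$
s+r-1\,|\,s+r-1,\qquad 2s-1\,|\,2r,\qquad s\,|\,r+sr,
$$
and we show that this classification fails for every other $p|q$.

One might hope that, in any dimension, $\psi$ generically covers the action on a configuration space of $\cM$. This is false, for two different reasons. What remains true is that $\psi$ is, on a dense open set, a differential operator with constant coefficients evaluated at finitely many points of the body of $\cM$. This reduces the general local problem to a finite system of bracket relations, which we do not solve outside the above range. Masuda's work is the model for this part, and we claim no novelty when $r=q=0$.\medskip

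The paper has three further sections. In section 2 we show that a subalgebra of finite codimension is defined by conditions on finitely many jets, and we estimate its codimension. In section 3 we apply this to isotropy algebras and obtain the results valid in all dimensions. Section 4 contains the explicit classifications, including the exceptional dimension $1|1$.

\section{Subalgebras of finite codimension}

\npa Throughout, $\cM$ and $\cN$ are smooth supermanifolds of dimensions $s|r$ and $p|q$, with Hausdorff and second countable bodies $M$ and $N$. We assume that $s\ge1$ and that $N$ is connected. We put $n=s+r$, $\cA=C^\infty(\cM)$, $\g=\cX(\cM)$ and $\h=\cX(\cN)$. Homomorphisms are even and $\R$-linear, and subalgebras are $\Z_2$-graded. We write $a|b\ge c|d$, and say that $a|b$ {\it dominates} $c|d$, if $a\ge c$ and $b\ge d$.

Local coordinates on $\cM$ are denoted by $(z^1,\dots,z^n)=(t^1,\dots,t^s,\xi^1,\dots,\xi^r)$. We put $\pr_a=\pr/\pr z^a$ and write $|a|$ for the parity of $z^a$. The $l$-jet of $X\in\g$ at $x\in M$ is its class modulo $\mathfrak m_x^{l+1}\g$, where $\mathfrak m_x$ is the maximal ideal of $x$. The $0$-jet is the value $X(x)\in T_x\cM$. A field whose $r$-jets vanish at all points is zero.

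Let $W=\prod_{j\ge-1}W_j$ be the Lie superalgebra of formal vector fields in $z$, where the fields in $W_j$ have coefficients homogeneous of degree $j+1$. Put $W_{(j)}=\prod_{i\ge j}W_i$. A subspace is {\it open} if it contains some $W_{(j)}$. The following estimate is a quantitative real counterpart of \cite[Theorem 1.1]{CK}.

\begin{proposition}\label{formal}
The algebra $W$ has no proper open ideal. If $\fl$ is a proper open subalgebra, then its even elements lie in $W_{(0)}$. Moreover, either $\fl\subset W_{(0)}$, or $r\ge1$ and $\codim\fl\ge n-1|n-1$. In both cases $\codim\fl\ge s|r$.
\end{proposition}

\begin{proof}
If $\pr\in W_{-1}$ is even and nonzero, then $[\pr,W_{j+1}]=W_j$ for all $j\ge-1$. This proves the first claim.

The lowest order terms of the elements of $\fl$ span a graded subalgebra $\bigoplus\fl_j$ of $\bigoplus W_j$, of the same codimension as $\fl$. We have $\fl_j=W_j$ for large $j$, so by the same observation $\fl_{-1}$ is purely odd. After a linear change of coordinates, $\fl_{-1}$ is spanned by $\pr_{\xi^1},\dots,\pr_{\xi^k}$. If $k=0$, then $\fl\subset W_{(0)}$.

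Let $k\ge1$, and let $z^a$ be one of the other $n-k$ coordinates. The $\pr_a$-coefficient of an element of $\fl_j$ contains no monomial in $\xi^1,\dots,\xi^k$ alone. Otherwise, brackets with the corresponding $\pr_{\xi^i}$ would give an element of $\fl_{-1}$ with a nonzero $\pr_a$-component. This imposes $(n-k)2^{k-1}$ independent conditions in each parity. Since $1\le k\le n-1$, we have $(n-k)2^{k-1}\ge(n-k)k\ge n-1$.
\end{proof}

\npa For a subalgebra $\fk\subset\g$, let $S(\fk)$ be the set of points $x\in M$ such that every neighbourhood of $x$ contains the support of a field not in $\fk$. Let $\fk^x\subset W$ be the algebra of Taylor series at $x$ of the elements of $\fk$.

\begin{proposition}\label{support}
Let $\fk\subset\g$ be a subalgebra with $\dim\g/\fk\le d<\infty$.
\begin{itemize}
\item[(a)] The set $S(\fk)$ is finite, and $\fk$ contains every field whose $l$-jets vanish on $S(\fk)$, where $l$ depends only on $d,s,r$.
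\item[(b)] For $x\in S(\fk)$, the subalgebra $\fk^x$ is open and proper. Moreover, $\sum_{x\in S(\fk)}\codim\fk^x\le\codim\fk$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with a device from \cite{Am,Gr}. The kernel $\fk'$ of the representation of $\fk$ on $\g/\fk$ has total codimension at most $D=d+d^2$ in $\g$. Let $f\in\cA$ and $Z\in\g$ be even. Counting dimensions, we find a polynomial $P\neq0$ of degree at most $2D$ such that $X=P(f)Z$ and $fX$ both belong to $\fk'$. For every $Y\in\g$ we then have
$$
P(f)\bigl(Z(f)Y+Y(f)Z\bigr)=[X,fY]-[fX,Y]\in\fk .
$$
Substituting $Z(f)Y-\frac12Y(f)Z$ for $Y$ gives $P(f)Z(f)^2Y\in\fk$. Thus
\begin{equation}\label{ideal}
P(f)Z(f)^2\in I:=\{a\in\cA\mid a\g\subset\fk\},
\end{equation}
and $I$ is a graded ideal of $\cA$. Let $S\subset M$ be the set of common zeros of $I$. Given finitely many points of $S$, choose $f$ with distinct values at them and $Z$ with $Z(f)\ne0$ at them. Then (\ref{ideal}) shows that $|S|\le2D$.

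Next, $I$ contains an even function $h$ with compact zero set. Indeed, take a proper function $f_0\ge0$ on $M$ and an immersion $(g_1,\dots,g_m)$ of $M$ into a ball of $\R^m$. The functions $f_0$ and $f_j=f_0+g_j$ are proper and have no common critical point. Let $Z_j$ be their gradients for some metric, and lift all these objects to even ones on $\cM$. Then $\sum_jZ_j(f_j)^2$ is invertible. So $h=\prod_jP_j(f_j)\in I$, where the $P_j$ are given by (\ref{ideal}).

Suppose that $a\in\cA$ vanishes near $S$. Finitely many even $h_j\in I$ have no common zero on the compact set $\supp a\cap\{h=0\}$. Then $h^2+\sum h_j^2\in I$ is invertible near $\supp a$, whence $a\in I$.

Take coordinates centred at $x\in S$, and apply (\ref{ideal}) with $f=t^i$ and $Z=\pr_i$ near $x$. We get $\chi\,(t^i)^{2D}\in I$ for every cut-off function $\chi$ supported close enough to $x$. Put $l=2Ds+r$. Every nonzero monomial of degree greater than $l$ is divisible by some $(t^i)^{2D}$. By Hadamard's lemma, $\fk$ therefore contains all fields whose $l$-jets vanish on $S$. In particular $S(\fk)\subset S$. Fields supported close to a point of $S\setminus S(\fk)$ lie in $\fk$ by definition, so (a) follows by cutting off.

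By (a) and Borel's lemma, $\fk$ is the preimage of an open subalgebra $\bar\fk$ under the surjective Taylor map $\g\to\bigoplus_{x\in S(\fk)}W$. The intersection of $\bar\fk$ with the summand of $x$ is an open ideal of $\fk^x$. If $\fk^x=W$, this intersection is $W$ by Proposition \ref{formal}. Then all fields supported close to $x$ lie in $\fk$, contrary to $x\in S(\fk)$. The inequality follows from $\bar\fk\subset\bigoplus\fk^x$.
\end{proof}

\section{Homomorphisms in arbitrary dimension}

\npa Let $\psi\colon\g\to\h$ be a homomorphism. For $y\in N$ we put
$$
\fk_y=\{X\in\g\mid\psi(X)(y)=0\},\qquad S(y)=S(\fk_y).
$$
The {\it isotropy algebra} $\fk_y$ has codimension at most $p|q$. By Propositions \ref{formal} and \ref{support}, its even elements vanish on $S(y)$.

\begin{theorem}\label{general}
Let $\psi\colon\g\to\h$ be a nonzero homomorphism.
\begin{itemize}
\item[(a)] For each $m\ge0$ there is an integer $l_m$, depending only on $m$ and the dimensions, such that the $m$-jet of $\psi(X)$ at any $y\in N$ depends only on the $l_m$-jets of $X$ on $S(y)$.
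\item[(b)] The map $\psi$ is continuous in the $C^\infty$ topologies.
\item[(c)] For every open $U\subset M$, the sets $\{y\mid S(y)\cap U\ne\emptyset\}$ and $\{y\mid S(y)\subset U\}$ are open.
\item[(d)] For every $y$, the number $k=|S(y)|$ satisfies $k\ge1$ and $ks|kr\le p|q$. In particular, $p\ge s$ and $q\ge r$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The fields $X$ such that $\psi(X)$ has zero $m$-jet at $y$ form an ideal $\fk$ of $\fk_y$. Its codimension in $\g$ is bounded in terms of $m,p,q$. If $x\notin S(y)$, then $\fk_y^x=W$, so $\fk^x$ is an open ideal of $W$ and hence equals $W$. By Proposition \ref{support}(b), $x\notin S(\fk)$. Now apply Proposition \ref{support}(a) to $\fk$.

(b) By (a), the graph of $\psi$ is closed, and $\g$ and $\h$ are Fr\'echet spaces.

(c) The first set is the union of the open sets $\{y\mid\psi(X)(y)\neq0\}$ over all $X$ supported in $U$. For the second set we use the idea of Thurston's stability theorem \cite{Th}; compare the absence of fixed points in \cite{CM}.

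Suppose that $S(y)\subset U$, $y_j\to y$ and $x_j\in S(y_j)\setminus U$. The numbers $|S(y_j)|$ are bounded, by Propositions \ref{formal} and \ref{support}. After passing to a subsequence, the points of the sets $S(y_j)$ form finitely many sequences, one of which is $(x_j)$, and each of these converges in $M$ or leaves every compact set.

In any chart, the fields $\pr_i$, $t^i\pr_k$ and $t^i\sum_kt^k\pr_k$, with $i,k\le s$, form a basis $V_1=\pr_1,V_2,\dots$ of the perfect Lie algebra $\sll(s+1)$. Hence $V_a=\sum c_a^{bc}[V_b,V_c]$ with constants independent of the chart. We construct even fields $X_a\in\g$ which vanish near $S(y)$ and are such that, for large $j$,
\begin{equation}\label{perfect}
X_1(x_j)\ne0,\qquad X_a=\sum c_a^{bc}[X_b,X_c]\quad\text{near }S(y_j).
\end{equation}
If $x_j\to x$, then $x\notin U$. Take $X_a=\chi V_a$, where $\chi=1$ near $x$, and $\chi$ has compact support in a chart that avoids $S(y)$ and the limits other than $x$. If $x_j\to\infty$, we may assume that the $x_j$ are distinct. For large $j$ they are isolated points of $T=S(y)\cup\bigcup_iS(y_i)$. Choose a locally finite family of disjoint charts $U_j$ with $U_j\cap T=\{x_j\}$, and add up the fields $V_a$ of these charts, cut off around the points $x_j$.

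Let $v_a$ be the vector field induced by $\psi(X_a)$ on $N$. By (a), $v_a$ is flat at $y$, and $v_a(y_j)=\sum c_a^{bc}[v_b,v_c](y_j)$. In a chart at $y$, the number $\mu_j=\max_a|v_a(y_j)|$ therefore satisfies
$$
\mu_j\le C\mu_j\max_a|Dv_a(y_j)|
$$
with $C$ independent of $j$. The last factor tends to zero, so $\mu_j=0$ for large $j$. Then the even field $X_1$ belongs to $\fk_{y_j}$ and must vanish at $x_j$. This contradicts (\ref{perfect}).

(d) The inequality follows from Propositions \ref{formal} and \ref{support}. By (c), the set $\{y\mid S(y)=\emptyset\}$ is open and closed. It is not all of $N$, by (a) and $\psi\neq0$. So it is empty.
\end{proof}

By (a) and (c), if $X$ vanishes near $S(y)$, then $\psi(X)$ vanishes near $y$. Consequently, for open sets $U\subset M$ and $O\subset N$ with $S(y)\subset U$ for all $y\in O$, the map $\psi$ induces a homomorphism $\cX(\cM|_U)\to\cX(\cN|_O)$. We still denote it by $\psi$.

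\npa Call $y\in N$ {\it regular} if $|S|$ is constant near $y$. Since $|S|$ is bounded and lower semicontinuous, the regular points form a dense open set. This set is all of $N$ if $p<2s$ or $q<2r$. Near a regular point $y_0$ we have $S(y)=\{\sigma_1(y),\dots,\sigma_k(y)\}$, where the $\sigma_\nu$ are continuous maps into disjoint charts $U_\nu$ centred at the points of $S(y_0)$. The next lemma will show that these maps are smooth.

\begin{lemma}\label{smooth}
Let $O$ be a manifold, $\sigma\colon O\to\R$ a function and $l\ge0$ an integer. For $y\in O$, let $T_y$ be a linear form on $\R[\lambda]$ which vanishes on the ideal generated by $(\lambda-\sigma(y))^{l+1}$ and satisfies $T_y(1)=1$. If $y\mapsto T_y(g)$ is smooth for every $g\in\R[\lambda]$, then $\sigma$ is smooth.
\end{lemma}

\begin{proof}
We use two published results. By Joris' theorem \cite{Jo} (see also \cite{AM}), a real function on $\R^m$ is smooth if its square and its cube are. An integral ring extension $A\subset B$ is {\it subintegral} if it induces a bijection of prime spectra and isomorphisms of residue fields. By Swan \cite[\S2]{Sw}, every element of such a $B$ is reached from $A$ in finitely many steps, each of which adjoins an element whose square and cube are already present.

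Let $B=\R[\zeta,\gamma_1,\dots,\gamma_l]$ be a polynomial ring. Put $\gamma_0=1$, and $\gamma_m=0$ for $m>l$. Define a $B$-linear map $\Lambda\colon B[\lambda]\to B$ by $\Lambda((\lambda-\zeta)^m)=\gamma_m$, and let $A$ be the $\R$-algebra generated by all $\Lambda(\lambda^j)$. Expanding the defining relations, we see that $B=A[\zeta]$ and, from $m=l+1$, that $\zeta$ is integral over $A$.

Two homomorphisms from $B$ to a field $F$ which agree on $A$ define the same linear form on $F[\lambda]$. If they took different values on $\zeta$, this form would vanish on two coprime ideals, and hence on $1$. So they agree on $\zeta$, and therefore on $B$. It follows that the map of spectra is injective with purely inseparable residue extensions, which are trivial in characteristic zero. The map is surjective by integrality. Thus $A\subset B$ is subintegral.

Now send $\zeta$ to $\sigma$, and $\gamma_m$ to the function $y\mapsto T_y((\lambda-\sigma(y))^m)$. This homomorphism from $B$ to the real functions on $O$ maps $A$ into $C^\infty(O)$. By the two quoted results it maps $B$ into $C^\infty(O)$.
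\end{proof}

We shall also use the straightening theorem: supercommuting homogeneous vector fields with linearly independent values at a point are, near that point, coordinate fields. It follows from the Frobenius theorem \cite[\S4.7]{Va} and the Poincar\'e lemma along the leaves. Coordinate neighbourhoods will be shrunk to boxes without further mention.

Let $e_1,e_2,\dots$ be the finitely many fields $\xi^{i_1}\cdots\xi^{i_m}\pr_a$ with $i_1<\dots<i_m$ and $m\ge0$. On $U_\nu$, every $X\in\g$ has a unique expression $\sum_Bf_{\nu B}(t)e_B$.

\begin{theorem}\label{normal}
Let $y_0$ be a regular point of a nonzero homomorphism $\psi$. Then the maps $\sigma_\nu$ are smooth. There are coordinates $(u_1,\dots,u_k,w)$ near $y_0$, where $u_\nu=(u_\nu^1,\dots,u_\nu^s)$ are even functions inducing $\sigma_\nu$, such that
\begin{equation}\label{nf}
\psi(X)=\sum_{\nu=1}^k\sum_B\sum_{|\alpha|\le l}\frac{(\pr^\alpha f_{\nu B})(u_\nu)}{\alpha!}\;Y_{\nu B\alpha}\qquad(X\in\g).
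\end{equation}
Here the $Y_{\nu B\alpha}$ are vector fields whose coefficients depend only on $w$, and $l$ depends only on the dimensions.
\end{theorem}

\begin{proof}
Near $y_0$, the map $\psi$ is a sum of commuting homomorphisms $\psi_\nu$ defined on the algebras $\cX(\cM|_{U_\nu})$. The even fields $\psi_\nu(\pr_i)$, $i\le s$, commute. Their values are independent, since even elements of $\fk_y$ vanish on $S(y)$. Choose coordinates centred at $y_0$ with $\psi_\nu(\pr_i)=\pr/\pr u_\nu^i$.

Let $Y_{\nu B\alpha}$ be the field whose coefficients are those of $\psi_\nu(t^\alpha e_B)$, evaluated at $u=0$. We have $[\pr/\pr u^i_\mu,\psi_\nu(X)]=\delta_{\mu\nu}\psi_\nu([\pr_i,X])$. Hence, for a polynomial $f$, the field $\psi_\nu(fe_B)$ is polynomial in $u_\nu$, and Taylor's formula gives
\begin{equation}\label{taylor}
\psi_\nu(fe_B)=\sum_\alpha\frac{(\pr^\alpha f)(u_\nu)}{\alpha!}\,Y_{\nu B\alpha}.
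\end{equation}

Fix $\nu$ and $i$, and let $T_y(g)$ be the value at $y$ of the function $\psi_\nu(g(t^i)\pr_i)(u^i_\nu)$. By Theorem \ref{general}(a), Lemma \ref{smooth} applies and shows that $\sigma^i_\nu$ is smooth. By (\ref{taylor}), $T_{(u,w)}(g)=T_{(0,w)}(g(u^i_\nu+\cdot))$. Since $T_y$ determines $\sigma_\nu^i(y)$, we get $\sigma_\nu(u,w)=u_\nu+\sigma_\nu(0,w)$ on the body. After adding suitable even functions of $w$ to the $u^i_\nu$, we may thus assume that $u_\nu$ induces $\sigma_\nu$. This does not change the fields $\pr/\pr u^i_\nu$, so (\ref{taylor}) holds in the new coordinates, with the $Y_{\nu B\alpha}$ redefined accordingly.

Put $l=l_q$. For $|\alpha|>l$, the $q$-jet of $\psi_\nu(t^\alpha e_B)$ vanishes at all points with $u=0$, so $Y_{\nu B\alpha}=0$. This proves (\ref{nf}) for fields that are polynomial on each $U_\nu$. The $q$-jets at $y$ of both sides depend only on finite jets of $X$ on $S(y)$, so (\ref{nf}) holds for all $X$.
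\end{proof}

\begin{rem}
Conversely, an even map of the form (\ref{nf}) is a homomorphism as soon as it preserves the brackets of fields for which the $f_{\nu B}$ are polynomials of degree at most $l+1$. Indeed, its defect is a bidifferential operator of order at most $l+1$ in each argument. This is the finite system mentioned in the introduction. We give no normal form at non-regular points, but $\psi$ is determined there by density.
\end{rem}

\npa Call a morphism $\phi$ from an open part of $\cN$ to $\cM$ {\it equivariant} if $\psi(X)\circ\phi^*=\phi^*\circ X$ for all $X\in\g$. In that case all elements of $\fk_y$ vanish at $\phi(y)$. The next two examples show that the maps $\sigma_\nu$ need not come from equivariant morphisms.

\begin{example}\label{curved}
This is a chart of the curved supergrassmannian of $0|1$-dimensional subsupermanifolds (compare \cite{On}). Let $\cM=\R^{s|r}$ with $r\ge1$, and put $\xi=z^n$. Let $\cN=\R^{n-1|n-1}$ have coordinates $a^i,b^i$, $i<n$, of parities $|i|$ and $|i|+1$. Define $\pi\colon\cN\times\R^{0|1}\to\cM$ by $\pi^*\xi=\xi$ and $\pi^*z^i=a^i+\xi b^i$.

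Each $X\in\g$ is $\pi$-related to exactly one field that projects to $\cN$. It is $\psi(X)+\pi^*(X\xi)\pr_\xi$, where $\psi(X)\in\h$ is found by expanding in $\xi$ the equations
$$
\psi(X)(a^i+\xi b^i)=\pi^*(Xz^i)-\pi^*(X\xi)\,b^i .
$$
By uniqueness, $\psi$ is a homomorphism. We have $\psi(\pr_i)=\pr/\pr a^i$ and $\psi(\pr_\xi)=-\sum b^i\pr/\pr a^i$. Thus $\fk_y$ contains the nowhere vanishing field $\pr_\xi+\sum b^i(y)\pr_i$. So no nonempty open part of $\cN$ maps equivariantly to $\cM$.
\end{example}

\begin{example}
Here the obstruction lies in the nilpotent directions of $\cN$. Let $\cM=\R$, and let $\cN=\R^{1|2}$ have coordinates $u,\eta^1,\eta^2$. A direct computation shows that
$$
\psi(f\pr_t)=\bigl(f(u)+f''(u)\eta^1\eta^2\bigr)\pr_u+f'(u)\bigl(\eta^1\pr_{\eta^1}+\eta^2\pr_{\eta^2}\bigr)
$$
is a homomorphism. The $f''$ term is a classical cocycle on vector fields of the line (compare \cite{FF}). The algebra $\fk_y$ consists of the fields vanishing at $u(y)$. Nevertheless there is no equivariant $\phi$, even locally. Equivariance under $\pr_t$ gives $\phi^*t=u+c_0+c\,\eta^1\eta^2$ with constants $c_0,c$. Equivariance under all $f\pr_t$ then gives $c_0=0$ and $f''+cf'=0$ for every $f$, which is absurd.
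\end{example}

\section{Homomorphisms in small dimension}

We say that $\psi$ is {\it pointed} if each $S(y)$ is a single point $\sigma(y)$, at which all elements of $\fk_y$ vanish. By Theorem \ref{general} and Propositions \ref{formal} and \ref{support}, a nonzero $\psi$ is pointed provided that
\begin{equation}\label{pointed}
p|q\not\ge2s|2r,\qquad\text{and}\qquad r=0\ \text{ or }\ p|q\not\ge n-1|n-1 .
\end{equation}

Let $\psi$ be pointed, and localize it to a chart $U$ of $\cM$ and a small open set $O\subset\sigma^{-1}(U)$. The fields $\psi(\pr_1),\dots,\psi(\pr_n)$ supercommute and have independent values. So there are coordinates $(u^1,\dots,u^n,w)$ with $\psi(\pr_a)=\pr/\pr u^a$, which we call {\it adapted}. The $w$ are coordinates on a superdomain $\cF$ of dimension $p-s|q-r$.

Let $\ft$ be the space of fields that supercommute with all $\pr/\pr u^a$, that is, whose coefficients depend only on $w$. For a field $X$ in the variables $z$, let $X(u)$ be the same expression in the variables $u$. If $A\in W_0$, then $\psi(A)-A(u)\in\ft$, so
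\begin{equation}\label{linear}
\psi(A)=A(u)+\rho(A)+\sum_ec^e_A(w)\frac{\pr}{\pr u^e},\qquad\rho(A)\in\cX(\cF).
\end{equation}
Projecting to $\cF$, we see that $\rho$ is a homomorphism. The coordinate divergence of $X=\sum X^a\pr_a$ is $\dv_zX=\sum(-1)^{|a||X^a|}\pr_aX^a$. It is a $1$-cocycle.

\begin{lemma}\label{glue}
Let $H=\sum h_az^a\pr_a$, with all $h_a\ne0$ and $\rho(H)=0$. Then there are adapted coordinates in which $\psi(H)=H(u)$. Suppose that in these coordinates
\begin{equation}\label{local}
\psi(X)=X(u)+(\dv_zX)(u)\,Y
\end{equation}
for all polynomial $X$, where $Y\in\cX(\cF)$ is even. Then $\phi^*z^a=u^a$ defines an equivariant submersion $\phi\colon\cN|_O\to\cM|_U$, and (\ref{local}) holds for all $X$. Every equivariant morphism defined on an open part of $\cN|_O$ is a restriction of $\phi$.
\end{lemma}

\begin{proof}
For the first claim, replace $u^e$ by $u^e+c^e_H(w)/h_e$. The field $\sum h_a(z^a-u^a(y))\pr_a$ then lies in $\fk_y$, so it vanishes at $\sigma(y)$. Hence $u$ induces $\sigma$, and $\phi$ is a well-defined submersion. Each jet at $y$ of either side of (\ref{local}) depends only on a finite jet of $X$ at $\sigma(y)$. So (\ref{local}) holds for all $X$, and $\phi$ is equivariant.

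Let $\phi'$ be equivariant. It covers $\sigma$, because $\fk_y$ contains all fields that vanish near $\sigma(y)$. Put $v^a=\phi'^*z^a$. Equivariance under the $\pr_b$ shows that $v^a-u^a$ is killed by all $\pr/\pr u^b$. Equivariance under $H$ then gives $h_av^a=H(u)v^a=h_au^a$.
\end{proof}

\subsection{Equal dimensions}

For a local diffeomorphism $\phi\colon\cN\to\cM$ and $X\in\g$, let $\phi^\star X$ be the unique field on $\cN$ that is $\phi$-related to $X$. Then $\phi^\star$ is a nonzero homomorphism.

\begin{theorem}\label{equal}
Let $p|q=s|r\ne1|1$. Every nonzero homomorphism $\psi\colon\g\to\h$ equals $\phi^\star$ for a unique local diffeomorphism $\phi\colon\cN\to\cM$.
\end{theorem}

\begin{proof}
Condition (\ref{pointed}) holds, so $\psi$ is pointed. The rest of the proof uses only this fact and $p|q=s|r$. Since $\cF$ is a point, Lemma \ref{glue} applies to the field $E=\sum z^a\pr_a$, and we may assume that $\psi(E)=E(u)$.

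We show that $\psi(X)=X(u)$ for $X\in W_j$, by induction on $j\ge-1$. Let $j\ge0$. By the induction hypothesis $\psi(X)-X(u)$ lies in $\ft$, so it has constant coefficients. On such fields $\operatorname{ad}E(u)$ acts as $-1$, whereas on $\psi(X)-X(u)$ it acts as $j$. So this difference is zero. Lemma \ref{glue}, with $Y=0$, now gives local equivariant submersions, and they glue by uniqueness.
\end{proof}

\subsection{The range of divergence type}

Fix a divergence $\dv\colon\g\to\cA$, associated with a nowhere vanishing Berezinian density; one exists on every supermanifold \cite{GKP2}. Locally $\dv X=\dv_zX+X(g)$ for an even function $g$. Consider triples $(\phi,\nabla,Y)$ of the following kind:
\begin{itemize}
\item $\phi\colon\cN\to\cM$ is a submersion;
\item $\nabla$ is a flat connection, that is, a homomorphism $\g\to\h$ such that $\nabla_{fX}=\phi^*(f)\nabla_X$ and $\nabla_X\circ\phi^*=\phi^*\circ X$;
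\item $Y\in\h$ is even, $Y\circ\phi^*=0$, and $[\nabla_X,Y]=0$ for all $X$.
\end{itemize}
Since $\dv$ is a cocycle, the formula
\begin{equation}\label{divtype}
\psi(X)=\nabla_X+\phi^*(\dv X)\,Y
\end{equation}
defines a nonzero homomorphism. We say that it is of {\it divergence type}.

\begin{theorem}\label{range}
Let $s,r\ge1$. Suppose that $p|q$ dominates none of
\begin{equation}\label{thresholds}
n-1\,|\,n-1,\qquad2s-1\,|\,2r,\qquad s\,|\,r+sr .
\end{equation}
Then every nonzero homomorphism $\g\to\h$ has the form (\ref{divtype}) for a unique triple $(\phi,\nabla,Y)$. This applies in particular if $p+q\le2n-3$.

If $p|q$ dominates one of the dimensions (\ref{thresholds}), then there are a connected $\cN$ of dimension $p|q$ and a nonzero homomorphism $\cX(\R^{s|r})\to\cX(\cN)$ which is not of divergence type.
\end{theorem}

The proof uses the subalgebra $\sll=\{A\in W_0\mid\dv_zA=0\}\simeq\sll(s|r)$. It is generated by the fields $E_{ab}=z^a\pr_b$, $a\ne b$, and $[E_{ac},E_{cb}]=E_{ab}$ for distinct $a,b,c$. If $s,r\ge1$ and $n\ge3$, it is therefore perfect and generated by its odd elements.

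\begin{lemma}\label{sl}
Let $s,r\ge1$ and $n\ge3$. If the dimension of a superdomain $\cF$ dominates none of $s-1|r$, $r-1|s$ and $0|sr$, then every homomorphism $\rho\colon\sll\to\cX(\cF)$ is zero.
\end{lemma}

\begin{proof}
We first show that the codimension of a proper subalgebra of $\sll$ dominates one of these three dimensions. Grade $\sll$ by $\deg E_{ab}=\lambda_a-\lambda_b$, with real numbers $\lambda_a$ for which these degrees are distinct and nonzero. Passing to leading terms preserves the codimension. We may thus assume that the subalgebra is spanned by diagonal fields and by some of the $E_{ab}$. At least one $E_{ab}$ is missing.

If $E_{ab}$ is missing, then so is one of $E_{ac}$ and $E_{cb}$, for each $c\ne a,b$. For $|a|=|b|=0$ this gives codimension at least $s-1|r$. For $|a|=|b|=1$ it gives at least $r-1|s$. Suppose finally that all even $E_{ab}$ are present and an odd $E_{ab}$ is missing. Then all $E_{a'b'}$ with $|a'|=|a|$ and $|b'|=|b|$ are missing, and the codimension is at least $0|sr$.

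It follows that all isotropy algebras of $\rho$ equal $\sll$. So the coefficients of every $\rho(A)$ lie in the nilpotent ideal $J$ generated by the odd coordinates of $\cF$. If $A$ is odd, then $\rho(A)$ sends odd coordinates to even elements of $J$, which lie in $J^2$. Hence $\rho(A)J^i\subset J^{i+1}$ for all $i\ge0$. This holds for all $A\in\sll$, as the odd elements generate. Thus $\rho(\sll)$ is nilpotent. Being perfect, it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Assume that $p|q$ dominates none of (\ref{thresholds}), and let $\psi\ne0$. Then $p|q\ge s|r$, which excludes $s|r=1|1$, so $n\ge3$. By (\ref{pointed}), $\psi$ is pointed. By Lemma \ref{sl}, the map $\rho$ in (\ref{linear}) vanishes on $\sll$. Hence $\rho(A)=(\dv_zA)Y$ for an even field $Y$ on $\cF$.

Choose a diagonal field $H\in\sll$ with nonzero entries, and adapted coordinates with $\psi(H)=H(u)$. Let $\e_a$ be the linear form which assigns to a diagonal field its $a$-th entry. On diagonal fields $\dv_z=\sum(-1)^{|a|}\e_a$. A combination of the $\e_a$ vanishes on the diagonal fields of $\sll$ only if it is a multiple of this form.

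\smallskip
{\it Linear fields.} We show that all $c^e_A$ in (\ref{linear}) vanish. For diagonal $A$ this follows from $[\psi(H),\psi(A)]=0$. Let $A=E_{ab}$ and $c=c_A^e$. Taking the bracket with $\psi(H')$, for any diagonal $H'$, we obtain
$$
(\dv_zH')\,Y(c)=(\e_a-\e_b+\e_e)(H')\,c .
$$
Suppose that $c\ne0$. Then the nonzero form $\e_a-\e_b+\e_e$ is a multiple of $\dv_z$. This forces $n=3$, with $a,b,e$ distinct and $|a|=|e|\ne|b|$. Moreover $Y(c)=\pm c$, and $c$ has parity $|e|+1$.

If $|e|=0$, then $s|r=2|1$ and the hypothesis gives $q=1$. So $\cF$ has no odd coordinates, although $c$ is odd and nonzero. If $|e|=1$, then $s|r=1|2$ and the hypothesis gives $p=1$, $q\le3$. So $\cF$ has no even coordinate and at most one odd one, and the even function $c$ is constant, contrary to $Y(c)=\pm c$. In both cases we have a contradiction.

\smallskip
{\it Fields of higher degree.} The right-hand side of (\ref{local}) is a homomorphism, and it agrees with $\psi$ on $W_{-1}\oplus W_0$. Let $\delta$ be the difference of the two maps. Let $j\ge1$, and suppose that $\delta=0$ on $W_{j-1}$. Then $\delta$ maps $W_j$ into $\ft$, and $\delta([A,X])=[A(u),\delta(X)]$ for $A\in\sll$. The weights of the $\sll$-module $\ft$ are among $0$ and the $-\e_e$.

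The $\sll$-module $W_j$ is generated by the fields $(z^1)^{j+1}\pr_b$, $1\le b\le n$. Indeed, the homogeneous polynomials $f$ of degree $j+1$ for which $fW_{-1}$ lies in a given submodule form an $\sll$-module, and the operators $E_{a1}$ produce all monomials of this degree from $(z^1)^{j+1}$.

These generators have weights $(j+1)\e_1-\e_b$. The forms $(j+1)\e_1-\e_b$ and $(j+1)\e_1-\e_b+\e_e$ are nonzero, and neither has $n\ge3$ nonzero coefficients of equal absolute value. So they are not multiples of $\dv_z$. Hence $\delta$ kills the generators, and $\delta=0$ on $W_j$. By induction, (\ref{local}) holds for all polynomial fields.

\smallskip
{\it Gluing.} By Lemma \ref{glue}, (\ref{local}) holds for all fields, and the local maps glue to the unique equivariant morphism $\phi\colon\cN\to\cM$, which is a submersion. For even $f$ and $X$, both (\ref{local}) and (\ref{divtype}) imply
$$
\psi(fX)-\phi^*(f)\psi(X)=\phi^*(Xf)\,Y .
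$$
So $Y$ is unique and globally defined. Put $\nabla_X=\psi(X)-\phi^*(\dv X)Y$. Locally $\nabla_X=X(u)-(Xg)(u)Y$, which shows that $\nabla$ is a flat connection commuting with $Y$. This proves the classification. Each dimension in (\ref{thresholds}) has total dimension at least $2n-2$, which gives the claim about $p+q\le 2n-3$.

\smallskip
{\it Sharpness.} If $\psi$ is of divergence type, then $\phi$ is equivariant, and $\fk_y$ contains exactly those odd fields that vanish at $\phi(y)$. So $\fk_y$ has odd codimension $r$.

Example \ref{curved} has dimension $n-1|n-1$ and admits no equivariant morphism. Vector fields also lift naturally to the bundles of $1|0$-dimensional and of $s|0$-dimensional subspaces of the tangent spaces of $\R^{s|r}$ (for supergrassmannians see \cite{Man}). These bundles are connected, of dimensions $2s-1|2r$ and $s|r+sr$. The lifted fields span all their tangent spaces, so the isotropy algebras have odd codimension greater than $r$. Finally, taking the product of any of these three examples with $\R^{a|b}$, with trivial action on the second factor, does not change the isotropy algebras. This covers all larger dimensions.
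\end{proof}

\subsection{The exceptional dimension $1|1$}

A supermanifold of dimension $1|1$ has an atlas with transition maps $(t,\xi)\mapsto(t+c,\pm\xi)$. As observed in \cite{GKP1,GKP2}, the formula
$$
\tau\bigl(f\pr_t+g\xi\pr_\xi+a\pr_\xi+b\xi\pr_t\bigr)=f\pr_t+(f'-g)\xi\pr_\xi+b\pr_\xi+a\xi\pr_t ,
$$
where $f,g,a,b$ are functions of $t$, defines an involutive automorphism of $\g$.

\begin{proposition}\label{except}
Let $p|q=s|r=1|1$. The nonzero homomorphisms $\g\to\h$ are exactly the maps $\phi^\star$ and $\phi^\star\circ\tau$, where $\phi\colon\cN\to\cM$ is a local diffeomorphism.
\end{proposition}

\begin{proof}
Let $\psi\ne0$. Each $S(y)$ is a single point $x$, and $\fl=\fk_y^x$ has codimension $1|1$. By Proposition \ref{formal}, the even parts of $\fl$ and $W_{(0)}$ coincide. In particular $\xi\pr_\xi\in\fl$, so the odd part of $\fl$ is spanned by fields of the forms $a\pr_\xi$ and $b\xi\pr_t$. The bracket $[a\pr_\xi,b\xi\pr_t]=ab\,\pr_t+a'b\,\xi\pr_\xi$ lies in $W_{(0)}$. Hence either all these $a$ vanish at the origin, or all these $b$ do. Comparing codimensions, we get $\fl=W_{(0)}$ or $\fl=\tau W_{(0)}$.

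The first case occurs exactly when $\psi(\pr_\xi)(y)\ne0$, and the second exactly when $\psi(\xi\pr_t)(y)\ne0$. Both conditions are open and $N$ is connected, so the same case occurs everywhere. Thus $\psi$ or $\psi\circ\tau$ is pointed, and the proof of Theorem \ref{equal} applies to it.
\end{proof}

\begin{rem}
For connected supermanifolds with bodies of positive dimension, we recover the theorem of \cite{GKP1}. If $\psi$ is bijective, then Theorem \ref{general}(d), applied to $\psi$ and $\psi^{-1}$, gives $p|q=s|r$. Outside dimension $1|1$, the local diffeomorphisms attached to $\psi$ and $\psi^{-1}$ are mutually inverse, by uniqueness.

The hypothesis $s\ge1$ cannot be dropped from Theorem \ref{general}: for $s=0$ and $r\ge2$, Example \ref{curved} has $q<r$. On the other hand, $\cX(\R^{0|r})$ is simple and finite-dimensional for $r\ge2$. Its nonzero endomorphisms are therefore automorphisms, and are described in \cite{GKP1}.
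\end{rem}

A local diffeomorphism of a compact connected manifold to itself is a finite covering. It has one sheet if the Euler characteristic is nonzero or the fundamental group is finite. So Theorem \ref{equal} has the following consequence.

\begin{cor}
Let the body of $\cM$ be compact, connected and of positive dimension, with nonzero Euler characteristic or finite fundamental group. Then every nonzero endomorphism of $\cX(\cM)$ is an automorphism, induced by a diffeomorphism of $\cM$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Am} I. Amemiya, Lie algebra of vector fields and complex structure, J. Math. Soc. Japan 27 (1975), 545--549.

\bibitem{AM} I. Amemiya, K. Masuda, On Joris' theorem on differentiability of functions, Kodai Math. J. 12 (1989), 92--97.

\bibitem{CK} N. Cantarini, V. G. Kac, Infinite-dimensional primitive linearly compact Lie superalgebras, Adv. Math. 207 (2006); arXiv:math/0511424.

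\bibitem{CM} L. Chen, K. Mann, Structure theorems for actions of homeomorphism groups, Duke Math. J. 172 (2023); arXiv:1902.05117.

\bibitem{FF} B. L. Feigin, D. B. Fuchs, Homology of the Lie algebra of vector fields on the line, Funct. Anal. Appl. 14 (1980), 201--212.

\bibitem{Gr} J. Grabowski, Isomorphisms and ideals of the Lie algebras of vector fields, Invent. Math. 50 (1978), 13--33.

\bibitem{GKP1} J. Grabowski, A. Kotov, N. Poncin, The Lie superalgebra of a supermanifold, J. Lie Theory 20 (2010), 739--749; arXiv:0903.3483.

\bibitem{GKP2} J. Grabowski, A. Kotov, N. Poncin, Lie superalgebras of differential operators, J. Lie Theory 23 (2013); arXiv:1011.1804.

\bibitem{Hu} S. Hurtado, Continuity of discrete homomorphisms of diffeomorphism groups, Geom. Topol. 19 (2015), 2117--2154.

\bibitem{Jo} H. Joris, Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions, Arch. Math. 39 (1982), 269--277.

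\bibitem{Man} Yu. I. Manin, Gauge Field Theory and Complex Geometry, Springer, 1988.

\bibitem{Ma1} K. Masuda, Continuity of homomorphism of Lie algebras of vector fields, Proc. Japan Acad. 51 (1975), no. 6.

\bibitem{Ma2} K. Masuda, Homomorphisms of the Lie algebras of vector fields, J. Math. Soc. Japan 28 (1976), 506--528.

\bibitem{On} A. Onishchik, Action of vectorial Lie superalgebras on some split supermanifolds, Commun. Math. 30 (2022), no. 3, 41--48.

\bibitem{SP} M. E. Shanks, L. E. Pursell, The Lie algebra of a smooth manifold, Proc. Amer. Math. Soc. 5 (1954), 468--472.

\bibitem{Sw} R. G. Swan, On seminormality, J. Algebra 67 (1980), 210--229.

\bibitem{Th} W. P. Thurston, A generalization of the Reeb stability theorem, Topology 13 (1974), 347--352.

\bibitem{Va} V. S. Varadarajan, Supersymmetry for Mathematicians: An Introduction, Courant Lecture Notes 11, Amer. Math. Soc., 2004.

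\end{thebibliography}

\end{document}
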